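\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[theorem]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Intersection Numbers of Subvarieties of Simple Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ and $Y$ be subvarieties of dimensions $d$ and $g-d$ of a complex abelian variety $A$ of dimension $g$. Ran proved that $X\cdot Y\geq\binom{g}{d}$ when $X$ and $Y$ are nondegenerate. We decide whether this inequality remains true under his weaker condition of geometric nondegeneracy, which holds automatically when $A$ is simple. It does not: the least intersection number of two surfaces in a simple abelian fourfold is exactly $5$. We also prove a substitute valid in all dimensions, in which $\binom{g}{d}$ is replaced by the number of vertices of a polytope attached to the Hodge group of $A$. It follows that intersection numbers of middle-dimensional subvarieties of simple abelian varieties grow faster than every power of $g$. If $A$ is simple with commutative endomorphism ring and $2\leq d\leq g-2$, then $X\cdot Y>\frac12 g\log_2 g$, which is optimal for $g=4$.
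\end{abstract}

\tableofcontents

\section*{Introduction}

This paper concerns the smallest possible intersection number of two subvarieties of an abelian variety. Let $A$ be an abelian variety of dimension $g$ over $\C$, and let
$$X,\ Y\subseteq A$$
be subvarieties of dimensions $d$ and $g-d$, where $0<d<g$. Subvarieties are always closed, reduced and irreducible.

We begin with the background. Ran \cite{R} introduced two ways of saying that $X$ is in general position. One calls $X$ \emph{nondegenerate} if no nonzero holomorphic $d$-form on $A$ restricts to zero on $X$. One calls $X$ \emph{geometrically nondegenerate} if no nonzero \emph{decomposable} holomorphic $d$-form does so. For the first notion he proved the following inequality (cf. \cite[Section II]{R}, \cite{D}).

\begin{theorem}\label{ran}
If $X$ and $Y$ are nondegenerate, then $X\cdot Y\geq\binom{g}{d}$.
\end{theorem}

\noindent
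Equality holds for the loci $W_d$ and $W_{g-d}$ in a Jacobian. The inequality underlies the work of Ran and Debarre on characterizing Jacobians by subvarieties of minimal class (cf. \cite{R}, \cite{D}). For a recent question about a related binomial bound, see \cite[Section 6]{C}.

The second notion is much easier to verify. In particular, every subvariety of a \emph{simple} abelian variety is geometrically nondegenerate. The two notions agree for curves and for divisors, but Schoen \cite{S2} found degenerate surfaces in simple abelian fourfolds. Theorem \ref{ran} therefore leaves the following question, which to our knowledge has not been answered.
\begin{quote}
Does $X\cdot Y\geq\binom{g}{d}$ hold for all geometrically nondegenerate $X$ and $Y$? Does it hold, at least, for all subvarieties of a simple abelian variety?
\end{quote}
The first case not covered by Theorem \ref{ran} is $(g,d)=(4,2)$. Our main result answers both questions negatively, and gives the exact minimum in this case.

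\begin{theorem}\label{main}
(i) Let $X$ and $Y$ be geometrically nondegenerate surfaces in an abelian fourfold. Then $X\cdot Y\geq5$, and $X\cdot Y\geq6$ if one of them is nondegenerate.

(ii) There exist a simple abelian fourfold $P$, with $\End(P)\otimes\Q=\Q(\sqrt{-3})$, and surfaces $X,Y\subseteq P$ such that
$$X\cdot Y=5<\binom42.$$
\end{theorem}

\begin{remark}
The fourfold $P$ is the Prym variety of a cyclic \'etale triple covering of a curve of genus $3$. The surfaces are those which Schoen \cite{S1} used to prove the algebraicity of Weil classes. They are analogues of the special subvarieties of classical Prym varieties (cf. \cite{B}). Thus the construction is Schoen's, and our contribution is to show that it violates Ran's bound by the largest possible amount.
\end{remark}

Our second result describes what survives of Theorem \ref{ran} in higher dimension.

\begin{theorem}\label{growth}
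Suppose that $A$ is simple and that $d\leq g/2$. Let $\delta^2$ be the dimension of $\End(A)\otimes\Q$ over its centre.

(i) If $\delta=1$ and $d\geq2$, then
$$X\cdot Y>\tfrac12\,g\log_2g.$$

(ii) If $t=d/(2\delta)\geq2$, then
$$X\cdot Y\geq t^{\frac12\log_2t-1}.$$
In particular, for $d=g/2$ we have $X\cdot Y\geq g^{(\frac18-o(1))\log_2g}$, uniformly over all simple abelian varieties.
\end{theorem}

\begin{remark}
By Theorem \ref{main} (ii), the bound in (i) is optimal for $g=4$. We do not determine the exact minimum in general. In particular, we do not know whether it grows exponentially in the middle dimension.
\end{remark}

We now describe the proofs. The first tool is a pairing between holomorphic forms on $X$ and on $Y$, given by the trace along the addition map. Its rank is at most $X\cdot Y$, and this is the idea behind Theorem \ref{ran}. For degenerate subvarieties the pairing has a kernel, which we control as follows.
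\begin{quote}
A maximal torus of the Hodge group of $A$ splits the pairing into blocks. Geometric nondegeneracy prevents the blocks of extremal weight from vanishing.
\end{quote}
This gives the second tool (see Theorem \ref{vertex}).

\begin{theorem}\label{tool}
Let $\nu_d(A)$ be the number of vertices of the weight polytope of $H^{d,0}(A)$ (Definition \ref{nu}). If $X$ and $Y$ are geometrically nondegenerate, then $X\cdot Y\geq\nu_d(A)$.
\end{theorem}

\noindent
The weights of $H^{1,0}(A)$ lie among the vertices of a cube, a fact used by Ribet \cite{Ri} and Orr \cite{O} to bound ranks of Mumford--Tate groups. Theorem \ref{growth} then follows by adapting the classical recursive lower bound for the number of threshold functions (cf. \cite{M}).

Section \ref{sec1} fixes notation. Section \ref{sec2} treats the trace pairing. Theorem \ref{tool} is proved in Section \ref{sec3}, Theorem \ref{growth} in Section \ref{sec4}, and Theorem \ref{main} in Section \ref{sec5}. The last section is independent of Sections \ref{sec3} and \ref{sec4}.

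\section{Nondegeneracy and geometric nondegeneracy}\label{sec1}

This section collects the basic definitions. Let $V$ be the tangent space of $A$ at the origin, and put
$$\Omega=V^*=H^{1,0}(A).$$
All tangent spaces of $A$ are identified with $V$ by translation. A form \emph{vanishes on} a subvariety if its pullback to the smooth locus of that subvariety is zero.

\begin{definition}
Let $X\subseteq A$ be a subvariety of dimension $d>0$. We denote by $K(X)\subseteq\bigwedge^d\Omega$ the space of forms which vanish on $X$, and set
$$\rho(X)=\binom gd-\dim K(X).$$
Thus $X$ is nondegenerate if $K(X)=0$, and geometrically nondegenerate if $K(X)$ contains no nonzero decomposable element.
\end{definition}

The next lemma is due to Ran \cite{R}. We include the short proof.

\begin{lemma}\label{simple}
If $A$ is simple, then every subvariety $X$ of dimension $d>0$ is geometrically nondegenerate.
\end{lemma}

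\begin{proof}
If $\omega\in\Omega$ vanishes on a subvariety $F$ of positive dimension, then it vanishes on the abelian subvariety generated by $F-F$. This subvariety is $A$, so $\omega=0$.

Suppose that the lemma fails. Choose linearly independent $\omega_0,\dots,\omega_m\in\Omega$ whose product vanishes on $X$, with $m$ minimal. Then $1\leq m<d$. On a dense smooth open subset $U\subseteq X$ we have $\omega_0=\sum_{i=1}^mf_i\omega_i$ with regular functions $f_i$. The map $(f_1,\dots,f_m):U\to\C^m$ has a fibre of positive dimension, say over $(c_1,\dots,c_m)$. The nonzero form $\omega_0-\sum c_i\omega_i$ vanishes on this fibre, a contradiction.
\end{proof}

\section{The trace pairing}\label{sec2}

Here we compare $X\cdot Y$ with the rank of a bilinear form. Let $X$ and $Y$ have dimensions $d$ and $g-d$. Let $\wt X$ and $\wt Y$ be desingularizations, and let
$$s:\wt X\times\wt Y\to A$$
be induced by addition. Since $-1$ acts trivially on cohomology of even degree,
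$$n:=X\cdot Y=\deg s,$$
where the degree is $0$ if $s$ is not dominant.

Choose a basis $e_1,\dots,e_g$ of $\Omega$, and put $v=e_1\wedge\dots\wedge e_g$. For a $d$-element subset $I\subseteq\{1,\dots,g\}$, let $e_I$ be the corresponding product. Define the sign $\epsilon_I$ by $e_I\wedge e_{I^c}=\epsilon_Iv$. For $\omega\in\bigwedge^d\Omega$ and $\eta\in\bigwedge^{g-d}\Omega$, let $\omega\boxtimes\eta$ be the product of their pullbacks from $\wt X$ and $\wt Y$. Then
\begin{equation}\label{sv}
s^*v=\sum_I\epsilon_I\,e_I\boxtimes e_{I^c}.
\end{equation}

\begin{lemma}\label{meet}
If $X$ is geometrically nondegenerate, then $n\geq1$.
\end{lemma}

\begin{proof}
Let $\sigma\in\bigwedge^{g-d}V$ generate the determinant of the tangent space at a smooth point of $Y$. The $d$-form $\tau\mapsto v(\tau\wedge\sigma)$ is nonzero and decomposable, so it does not vanish on $X$. Hence $s^*v\neq0$.
\end{proof}

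\begin{definition}
The \emph{trace pairing} $B:\bigwedge^d\Omega\times\bigwedge^{g-d}\Omega\to\C$ is given by
$$B(\omega,\eta)=\Big(\int_Av\wedge\bar v\Big)^{-1}\int_{\wt X\times\wt Y}(\omega\boxtimes\eta)\wedge\overline{s^*v}.$$
\end{definition}

Put $H_X(\omega,\omega')=\int_{\wt X}\omega\wedge\overline{\omega'}$. Up to a nonzero constant, this is a positive semidefinite Hermitian form with kernel $K(X)$, so its rank is $\rho(X)$. Define $H_Y$ in the same way. By (\ref{sv}) and Fubini's theorem, there is a constant $c\neq0$ such that
\begin{equation}\label{fubini}
B(\omega,\eta)=c\sum_I\epsilon_I\,H_X(\omega,e_I)\,H_Y(\eta,e_{I^c}).
\end{equation}

\begin{proposition}\label{trace}
Suppose that $n\geq1$.

(a) We have $\rho(X)+\rho(Y)-\binom gd\leq\rk B\leq n$.

(b) If $\rk B=n$, then $\rho(X)=\rho(Y)=n$.
\end{proposition}

\begin{proof}
(a) By (\ref{fubini}), the matrix of $B$ is a product of three square matrices of size $\binom gd$, whose ranks are $\rho(X)$, $\binom gd$ and $\rho(Y)$. Sylvester's rank inequality gives the lower bound.

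The trace $s_*(\omega\boxtimes\eta)$ is a holomorphic $g$-form on $A$, hence a constant multiple of $v$. By the projection formula, the constant is $B(\omega,\eta)$. Let $U\subseteq A$ be a dense Zariski open subset over which $s$ is finite \'etale. Let $z\in U$, and let $(x_i,y_i)$, $1\leq i\leq n$, be its preimages. Choose generators $\tau_i\in\bigwedge^dV$ and $\sigma_i\in\bigwedge^{g-d}V$ of the determinants of the tangent spaces at $x_i$ and $y_i$, normalized by $v(\tau_i\wedge\sigma_i)=1$. Evaluating the trace at $z$, we find
\begin{equation}\label{sum}
B(\omega,\eta)=\sum_{i=1}^n\omega(\tau_i)\,\eta(\sigma_i).
\end{equation}
Thus $\rk B\leq n$.

(b) If $\rk B=n$, then $\sigma_1,\dots,\sigma_n$ are linearly independent for every $z\in U$. By (\ref{sum}), a form $\omega$ in the left kernel of $B$ then satisfies $\omega(\tau_i)=0$ for all $i$ and all $z$. As $z$ varies, the points $x_i$ fill a dense subset of $\wt X$. Hence $\omega\in K(X)$. Conversely, $K(X)$ lies in the left kernel by definition. So $\rho(X)=\rk B=n$, and the same argument applies to $Y$.
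\end{proof}

\section{Weights of the Hodge group}\label{sec3}

Our aim in this section is Theorem \ref{tool}. Let the unit circle act on $H^1(A,\R)$ so that $z$ acts on $\Omega$ by $z$ and on $\overline\Omega$ by $\bar z$. The \emph{Hodge group} $G$ is the smallest $\Q$-subgroup of $\mathrm{GL}(H^1(A,\Q))$ whose real points contain this circle. We use three standard facts (cf. \cite[Section 1]{MZ}): $G$ is connected and reductive; it fixes all Hodge classes in $H^*(A,\Q)$; and its commutant on $H^1(A,\Q)$ is the image of $\End(A)\otimes\Q$.

Let $T$ be a maximal torus of $G_\R$ containing the circle. It preserves $\Omega$ and a polarization, so $T(\R)$ is compact. We now take $e_1,\dots,e_g$ to be eigenvectors of $T$, with weights $\chi_1,\dots,\chi_g\in X^*(T_\C)$. Then $\bar e_i$ has weight $-\chi_i$. Put $\chi_I=\sum_{i\in I}\chi_i$.

\begin{definition}\label{nu}
The \emph{weight polytope} of $H^{d,0}(A)$ is the convex hull of the points $\chi_I$, $\#I=d$, in $X^*(T_\C)\otimes\R$. We write $\nu_d(A)$ for its number of vertices.
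\end{definition}

\begin{remark}
If $G$ has rank $g$, then the $\chi_i$ are linearly independent and $\nu_d(A)=\binom gd$. In this case the next theorem recovers Ran's bound.
\end{remark}

\begin{theorem}\label{vertex}
Suppose that $X$ and $Y$ are geometrically nondegenerate. Then
$$X\cdot Y\geq\nu_d(A).$$
If equality holds, then every $\chi_I$ with $\#I=d$ is a vertex of the weight polytope.
\end{theorem}

\begin{proof}
The torus $T$ fixes $[X]$ and acts trivially on $H^{2g}(A)$. Hence $H_X(e_I,e_J)=0$ unless $\chi_I=\chi_J$, and likewise for $Y$. By (\ref{fubini}), the matrix $(B(e_I,e_{J^c}))_{I,J}$ is block diagonal, with one block $B_w$ for each value $w$ of $\chi_I$. Put
$$\Phi_w=\sum_{\chi_I=w}\epsilon_I\,e_I\boxtimes e_{I^c}.$$
These forms are pairwise orthogonal, and their sum is $s^*v$. Therefore
$$\sum_{\chi_I=w}\epsilon_I\,B(e_I,e_{I^c})=\Big(\int_Av\wedge\bar v\Big)^{-1}\int_{\wt X\times\wt Y}\Phi_w\wedge\overline{\Phi_w}.$$
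So $B_w\neq0$ whenever $\Phi_w\neq0$.

Let $w=\chi_{I_0}$ be a vertex. We claim that $\Phi_w\neq0$. Since $Y$ is geometrically nondegenerate, it has a smooth point at which the tangent multivector $\sigma$ satisfies $e_{I_0^c}(\sigma)\neq0$. Consider the decomposable form
$$\omega=v(\,\cdot\wedge\sigma)=\sum_I\epsilon_I\,e_{I^c}(\sigma)\,e_I.$$
Its component $\omega_w$ of weight $w$ is nonzero. Choose a cocharacter $\lambda$ of $T_\C$ whose minimum on the weight polytope is attained only at $w$. Then
$$\omega_w=\lim_{t\to0}t^{-\langle\lambda,w\rangle}\lambda(t)\,\omega.$$
Decomposable forms make up a closed cone stable under $\mathrm{GL}(\Omega)$, so $\omega_w$ is decomposable. Consequently $\omega_w(\tau)\neq0$ for some tangent multivector $\tau$ of $X$. This number is the value of $\Phi_w$ on $(\tau,\sigma)$, which proves the claim.

By Lemma \ref{meet} and Proposition \ref{trace} (a), we obtain $n\geq\rk B\geq\nu_d(A)$.

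If $n=\nu_d(A)$, then $\rho(X)=\nu_d(A)$ by Proposition \ref{trace} (b). The form $H_X$ is block diagonal, and all its diagonal entries $H_X(e_I,e_I)$ are nonzero. So $\rho(X)$ is at least the number of distinct points $\chi_I$. All these points must therefore be vertices.
\end{proof}

The following description of the weights is well known (compare \cite{Ri}, \cite{O}).

\begin{lemma}\label{cube}
(a) There is a linear isomorphism $X^*(T_\C)\otimes\R\cong\R^r$ which sends every weight of $H^1(A,\C)$ into $\{\pm1\}^r$.

(b) Suppose that $A$ is simple, and let $\delta$ be as in Theorem \ref{growth}. Then each weight of $\Omega$ has multiplicity $\delta$.
\end{lemma}

\begin{proof}
(a) Let $\mu$ be the cocharacter of $G_\C$ obtained by complexifying the circle action. Let $M$ be the set of its conjugates under $\mathrm{Aut}(\C)$ and $G(\C)$. Every member of $M$ has weights $\pm1$ on $H^1(A,\C)$. By the minimality of $G$, their images generate $G_\C$.

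Let $W\subseteq X_*(T_\C)\otimes\Q$ be the span of the members of $M$ with image in $T_\C$. It is stable under the Weyl group. Since every cocharacter can be conjugated into $T_\C$, the space $W$ surjects onto the rational cocharacter space of $G_\C^{\rm ab}$. For the same reason, each simple factor of $G_\C$ has a root $\alpha$ which is nonzero on $W$. Applying the reflection in $\alpha$, we see that $W$ contains $\alpha^\vee$. The Weyl orbit of $\alpha^\vee$ spans the coroot space of that factor. Hence $W$ is the whole space. A basis of $W$ chosen from $M$ gives the required coordinates.

(b) By (a), each weight of an irreducible constituent of the $G_\C$-module $H^1(A,\C)$ is a vertex of the weight polytope of that constituent. It is thus conjugate to the highest weight under the Weyl group. So it has multiplicity one in the constituent, and determines the constituent up to isomorphism. The commutant of $G_\C$ is a product of copies of $M_\delta(\C)$, so every constituent occurs $\delta$ times. Finally, each weight space lies entirely in $\Omega$ or in $\overline\Omega$, according to the value of the weight on $\mu$.
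\end{proof}

\section{Separable subsets of cubes and growth of intersection numbers}\label{sec4}

We now estimate $\nu_d(A)$ and deduce Theorem \ref{growth}. Throughout this section, $S$ is a subset of $\{\pm1\}^r$ with $k\geq1$ elements.

\begin{definition}
A subset $R\subseteq S$ is \emph{separable} if some affine function is positive on $R$ and negative on $S\setminus R$. We write $N_j(S)$ for the number of separable subsets with $j$ elements, and put $N(S)=\sum_jN_j(S)$.
\end{definition}

Note that $N_j(S)=N_{k-j}(S)$, that $N_0(S)=1$, and that $N_1(S)=k$.

\begin{lemma}\label{extend}
Let $S_0$ be the intersection of $S$ with a face of the cube, and put $S_1=S\setminus S_0$. Let $R_0$ be a separable subset of $S_0$, and let $0\leq i\leq\#S_1$. Then there is a separable subset $R\subseteq S$ with $R\cap S_0=R_0$ and $\#(R\cap S_1)=i$.
\end{lemma}

\begin{proof}
Choose an affine function $\phi$ which is zero on $S_0$ and positive on $S_1$. Choose an affine function $\ell$ which separates $R_0$ in $S_0$. After a small perturbation of $\ell$, the function $\ell/\phi$ is injective on $S_1$. Then $\ell-c\phi$ defines the required subset for a suitable real number $c$.
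\end{proof}

If $k\geq2$, some coordinate is not constant on $S$. It divides $S$ into two nonempty parts. We call this a \emph{splitting} of $S$, and always denote by $S_0$ a part with $\#S_0\geq k/2$. Put
$$F(t)=t^{\frac12\log_2t-1},\qquad\psi(t)=\tfrac12\,t\log_2t.$$
The function $F$ is increasing for $t\geq2$.

\begin{lemma}\label{many}
(a) We have $N(S)\geq F(k)$.

(b) If $3\leq j\leq k/2$, then $N_j(S)\geq F((j+1)/2)$.
\end{lemma}

\begin{proof}
(a) We use induction on $k$, the case $k=1$ being clear. Take a splitting, and put $b=\#S_1$. Lemma \ref{extend} gives
$$N(S)\geq(b+1)N(S_0)\geq(b+1)F(k-b).$$
Write $k-b=2^{-x}k$, where $0<x\leq1$. Then
$$\log_2F(k)-\log_2F(k-b)=x(\log_2k-1)-x^2/2,$$
so $F(k)/F(k-b)\leq(k/2)^x$. By concavity, $b=k(1-2^{-x})\geq kx/2$. Bernoulli's inequality now gives $b+1\geq(1+k/2)^x\geq(k/2)^x$, as required.

(b) Split $S$ repeatedly, keeping the larger part, until a set $S'$ with at most $j$ elements is reached. It is the intersection of $S$ with a face of the cube, and $\#S'\geq(j+1)/2$. Moreover, $\#(S\setminus S')\geq k-j\geq j$. By Lemma \ref{extend}, every separable subset of $S'$ extends to a separable subset of $S$ with $j$ elements. Hence $N_j(S)\geq N(S')$, and (a) applies.
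\end{proof}

\begin{lemma}\label{klogk}
If $2\leq j\leq k-2$, then $N_j(S)\geq\psi(k)$.
\end{lemma}

\begin{proof}
We may assume that $j\leq k/2$.

Suppose first that $j=2$. Let $m$ be the dimension of the convex hull of $S$. Some $m$ coordinates determine the points of $S$, so $k\leq2^m$. Every point of $S$ is a vertex of the convex hull and lies on at least $m$ edges. There are thus at least $km/2\geq\psi(k)$ edges, and the two ends of an edge form a separable subset.

For $j\geq3$ we use induction on $k$. Take a splitting with parts of sizes $a\geq b$. Then $j\leq a$, and Lemma \ref{extend} gives
\begin{equation}\label{rec}
N_j(S)\geq\sum_{i=\max(0,\,j-b)}^{j}N_i(S_0).
\end{equation}
Since binary entropy is at most $1$, we have
$$\psi(k)\leq\psi(a)+\psi(b)+k/2\leq\psi(a)+\psi(b)+a.$$
By induction, $N_i(S_0)\geq\psi(a)\geq a$ for $2\leq i\leq a-2$. Also $N_1(S_0)=N_{a-1}(S_0)=a$. There are three cases.

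If $b=1$, then $a\geq5$, and both $j-1$ and $j$ lie in $[2,a-2]$. The sum in (\ref{rec}) is at least $2\psi(a)\geq\psi(a)+a$, which suffices because $\psi(1)=0$.

Suppose that $b\geq2$ and $a\geq4$. The sum contains three consecutive indices in $[1,a-1]$: take $j-2,j-1,j$ if $j<a$, and $1,2,3$ if $j=a=b$. Each of these terms is at least $a$. At least two of them are at least $\psi(a)$; for $a=4$ this uses $\psi(4)=4$. So the sum is at least $2\psi(a)+a\geq\psi(k)$.

In the remaining case $a=b=j=3$, the sum is $1+3+3+1=8>\psi(6)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
By Lemma \ref{simple} and Theorem \ref{vertex}, we have $X\cdot Y\geq\nu_d(A)$. Let $S$ be the set of distinct weights of $\Omega$. By Lemma \ref{cube}, it is a subset of $\{\pm1\}^r$ with $k=g/\delta$ elements. Put $j=\lfloor d/\delta\rfloor\leq k/2$. We first show that
$$\nu_d(A)\geq N_j(S).$$
Let $R\subseteq S$ be separable with $j$ elements. Choose a linear function which is injective on $S$ and takes its $j$ largest values on $R$. Among the multisets of $d$ weights with multiplicities at most $\delta$, exactly one maximizes this function. Its sum is therefore a vertex of the weight polytope, and no other such multiset has the same sum. The set $R$ consists of the weights which occur $\delta$ times in this multiset. So different sets $R$ give different vertices.

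(i) Here $k=g$ and $j=d$, so $\nu_d(A)\geq\psi(g)$ by Lemma \ref{klogk}. We are done unless $X\cdot Y=\nu_d(A)$. In that case every $\chi_I$ is a vertex, by Theorem \ref{vertex}. Each vertex is the unique maximum of a linear function which is injective on $S$, and so comes from only one $I$. Hence
$$X\cdot Y=\binom gd\geq\binom g2>\psi(g).$$

(ii) We have $j\geq4$ and $(j+1)/2>t\geq2$. Lemma \ref{many} (b) gives $X\cdot Y\geq F(t)$. For the last assertion, note that $H^1(A,\Q)$ is a nonzero vector space over the division algebra $\End(A)\otimes\Q$. Thus $\delta^2\leq2g$, and $d=g/2$ gives $t\geq\sqrt{g/32}$.
\end{proof}

\section{Surfaces in simple abelian fourfolds}\label{sec5}

This final section contains the proof of Theorem \ref{main}.

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{main} (i)]
The decomposable forms define a quadric in $\mathbb P(\bigwedge^2\Omega)=\mathbb P^5$, and this quadric meets every line. Hence $K(X)$ and $K(Y)$ have dimension at most $1$, that is, $\rho(X),\rho(Y)\geq5$. Lemma \ref{meet} and Proposition \ref{trace} (a) give $n\geq\rk B\geq4$. If $n=4$, then $\rho(X)=4$ by Proposition \ref{trace} (b), which is impossible. Thus $n\geq5$.

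If $Y$, say, is nondegenerate, then $\rho(Y)=6$ and $\rk B\geq5$. The equality $n=5$ would force $\rho(Y)=5$. Hence $n\geq6$.
\end{proof}

\subsection{Prym varieties of cyclic triple coverings}

Let $C$ be a smooth projective curve of genus $3$, and let $L$ be a line bundle of order $3$ on $C$. Let
$$\pi:\wt C\to C$$
be the associated cyclic \'etale covering, and let $\gamma$ generate its Galois group. The curve $\wt C$ has genus $7$. The identity component $P$ of the kernel of $\Nm:\Pic(\wt C)\to\Pic(C)$ is therefore an abelian fourfold. Let $h\in H^2(P,\Z)$ be the restriction of the theta class. We need two standard facts (cf. \cite[Chapter 12]{BL}, \cite{F}).

\medskip
(P1) The group $\ker(\Nm)/P$ has order $3$. It is generated by the component containing all the classes $\gamma x-x$, $x\in\wt C$.

(P2) The polarization $h$ has type $(1,1,3,3)$. In particular, $\int_Ph^4/4!=9$.
\medskip

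Write $H^1(\wt C,\C)=H_0\oplus H_+\oplus H_-$ for the eigenspaces of $\gamma^*$ with eigenvalues $1,\zeta,\zeta^2$, where $\zeta=e^{2\pi i/3}$. Restriction from the Jacobian to $P$ kills $H_0$ and identifies $H_+\oplus H_-$ with $H^1(P,\C)$. Since $h$ is invariant under $\gamma$, it lies in $H_+\wedge H_-$.

Let $\langle\ ,\ \rangle$ be the cup product on $\wt C$. If $a_1,b_1,\dots,a_4,b_4$ is a symplectic basis of $H_+\oplus H_-$, then $h=\sum a_i\wedge b_i$. Checking on monomials in this basis and using (P2), we obtain
\begin{equation}\label{pf}
\int_P\frac{h^2}{2}\,u_1u_2u_3u_4=9\,\Pf\big(\langle u_i,u_j\rangle\big)\qquad(u_i\in H_+\oplus H_-).
\end{equation}

The next lemma follows from the dominance of the Prym map (cf. \cite{S1}, \cite{F}). We give the argument for completeness.

\begin{lemma}\label{generic}
The pair $(C,L)$ can be chosen so that $\End(P)\otimes\Q=\Q(\gamma)\cong\Q(\sqrt{-3})$. In that case $P$ is simple.
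\end{lemma}

\begin{proof}
A triple covering of $\mathbb P^1$ of genus $3$ with two total ramification points has at most $8$ branch points. Such coverings depend on at most $5$ parameters. So we may choose $C$ such that $3x\not\sim3y$ for all distinct points $x,y$. Then $L$ is not of the form $\mathcal O(x-y)$, and the pencil $|K_C\otimes L|$ has no base point. By the base point free pencil trick, the kernel of
\begin{equation}\label{mult}
H^0(K_C\otimes L)\otimes H^0(K_C\otimes L^{-1})\to H^0(K_C^{\otimes2})
\end{equation}
is $H^0(L^{-2})=0$.

The space $H_1(P,\R)$ has dimension $4$ over $\R[\gamma]\cong\C$, and $h$ defines a Hermitian form on it. Its signature is $(2,2)$, because both factors in (\ref{mult}) have dimension $2$. The complex structures which commute with $\gamma$ and are polarized by $h$ form the connected manifold
$$\mathcal H=\mathrm U(2,2)/(\mathrm U(2)\times\mathrm U(2)).$$
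The period map from the deformation space of $(C,L)$ to $\mathcal H$ has codifferential (\ref{mult}). It is thus a submersion at $(C,L)$, and its image contains an open set.

The points of $\mathcal H$ are the conjugates of $\mathrm{diag}(i,i,-i,-i)$. They span the simple Lie algebra $\mathfrak{su}(2,2)$, whose commutant on $H_1(P,\R)$ is $\R[\gamma]$. Let $u$ be an endomorphism of $H_1(P,\Q)$ not in $\Q(\gamma)$. The points of $\mathcal H$ which commute with $u$ then form a proper closed real analytic subset. There are only countably many $u$, so by Baire's theorem some period point avoids all these subsets. For this point, $\End(P)\otimes\Q$ is the field $\Q(\gamma)$, and hence $P$ is simple.
\end{proof}

\subsection{The classes of Schoen's surfaces}

Following \cite{S1}, consider the canonical system $|K_C|\cong\mathbb P^2$ in the symmetric product $C^{(4)}$. Let $\Sigma$, $\wt\Sigma$ and $Z$ be its flat pullbacks to $\wt C^{(4)}$, $\wt C^4$ and $C^4$, regarded as effective $2$-cycles.

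The Abel map $\alpha:\wt C^{(4)}\to\Pic^4(\wt C)$ sends $\Sigma$ into $\Nm^{-1}(K_C)$. By (P1), this fibre is a disjoint union of three translates $P_k$ of $P$, indexed by $k\in\Z/3\Z$. We number them so that adding $\gamma x-x$ carries $P_k$ to $P_{k+1}$. Accordingly we write
$$\Sigma=\Sigma_0+\Sigma_1+\Sigma_2,\qquad\wt\Sigma=\wt\Sigma_0+\wt\Sigma_1+\wt\Sigma_2.$$
Let
$$x_k\in H^4(P,\Z)$$
be the class of the effective cycle $\alpha_*\Sigma_k$, translated from $P_k$ to $P$. If $p_1,\dots,p_4$ are the projections of $\wt C^4$, then for $u_i\in H_+\oplus H_-$ we have
\begin{equation}\label{xk}
\int_Px_k\,u_1u_2u_3u_4=\frac1{24}\int_{\wt\Sigma_k}\ \prod_{i=1}^4\Big(\sum_{j=1}^4p_j^*u_i\Big).
\end{equation}
Applying $\gamma$ to any one factor of $\wt C^4$ carries $\wt\Sigma_k$ to $\wt\Sigma_{k+1}$. Applying it to all four factors has the same effect, since $4\equiv1\pmod3$. Therefore
\begin{equation}\label{cyc}
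\gamma_*x_k=x_{k+1}.
\end{equation}

\begin{lemma}\label{total}
We have $x_0+x_1+x_2=h^2/2$.
\end{lemma}

\begin{proof}
Sum (\ref{xk}) over $k$, expand the product, and push it forward to $C^4$. A term which places exactly one $u_i$ on some factor is killed, because $\pi_*H_\pm=0$. A term which places three or four of them on one factor is zero. Each remaining term places two of the $u_i$ on each of two factors. The two unused factors contribute $(\deg\pi)^2=9$.

Let $\xi_j$ be the pullback of the class of a point from the $j$th factor of $C^4$. The pushforward is then
$$9\,\Pf\big(\langle u_a,u_b\rangle\big)\sum_{j\neq j'}\xi_j\xi_{j'}=9\,\Pf\big(\langle u_a,u_b\rangle\big)\Big(\sum_j\xi_j\Big)^2,$$
where the first sum runs over ordered pairs. The class $\sum\xi_j$ is pulled back from the divisor of $C^{(4)}$ which consists of the divisors containing a fixed point. That divisor cuts out a line on $|K_C|$. Hence $\frac1{24}\int_Z(\sum\xi_j)^2=1$. The lemma follows from (\ref{pf}) and Poincar\'e duality.
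\end{proof}

\begin{lemma}\label{primitive}
The class $x_0-x_1$ is nonzero, and $h\cdot(x_0-x_1)=0$.
\end{lemma}

\begin{proof}
Suppose that $x_0=x_1$. By (\ref{cyc}) and Lemma \ref{total}, we then have $h^2/2=3x_0$. By (P2), there is a basis $f_1,\dots,f_8$ of $H^1(P,\Z)$ such that
$$h=f_1f_2+f_3f_4+3f_5f_6+3f_7f_8.$$
The coefficient of $f_1f_2f_3f_4$ in $h^2/2$ is $1$, a contradiction.

Let $m\in\{1,2\}$. The cycle $\sum_k\zeta^{mk}\wt\Sigma_k$ is an eigenvector for the action of $\gamma$ on each factor of $\wt C^4$, with the same nontrivial eigenvalue for all four factors. It therefore pairs to zero with a K\"unneth product of eigenclasses, unless all four factors lie in $H_+$ or all four lie in $H_-$. By (\ref{xk}), the class
$$w_m=\sum_k\zeta^{mk}x_k$$
is thus orthogonal to $u_1u_2u_3u_4$ whenever $u_1\in H_+$ and $u_2\in H_-$. Since $h\in H_+\wedge H_-$, Poincar\'e duality gives $h\cdot w_m=0$. Finally, $x_0-x_1$ is a linear combination of $w_1$ and $w_2$.
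\end{proof}

We are now ready to finish the proof of the main result.

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Choose $(C,L)$ as in Lemma \ref{generic}. By (\ref{cyc}), the three numbers $x_k^2$ are equal, and so are the three numbers $x_k\cdot x_{k+1}$. Lemma \ref{total} and (P2) give
$$3x_0^2+6\,x_0\cdot x_1=\int_P\frac{h^4}{4}=54.$$
By Lemma \ref{primitive}, $x_0-x_1$ is a nonzero real primitive class of type $(2,2)$ on a fourfold. The Hodge--Riemann relations give
$$0<(x_0-x_1)^2=2x_0^2-2\,x_0\cdot x_1=36-6\,x_0\cdot x_1.$$
Hence $x_0\cdot x_1\leq5$.

The classes $x_0$ and $x_1$ are represented by effective cycles, which are nonzero by (\ref{cyc}) and Lemma \ref{total}. Since $P$ is simple, Lemma \ref{simple} and Theorem \ref{main} (i) show that every component of the first cycle has intersection number at least $5$ with every component of the second. So each cycle is a single surface with multiplicity one. These two surfaces $X$ and $Y$ satisfy $X\cdot Y=5$.
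\end{proof}

\end{document}
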